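\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title{Chiral extensions of polytopes with prescribed Schläfli symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

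\begin{abstract}
Let $\cK$ be a finite chiral polytope with regular facets. The way in which two adjacent facets of $\cK$ meet determines three positive integers $d$, $\ell$ and $m$. If an integer $q$ is the last entry of the Schläfli symbol of a chiral extension of $\cK$, then $d\mid q$ and $q>m$. Conversely, we prove that every multiple $q$ of $d$ with $q>\max\{6\ell,m+3\ell\}$ is the last entry of infinitely many finite chiral extensions of $\cK$. For lattices and for maps on the torus this gives every $q\geq 7$. Every $d\geq3$ occurs, and the bound $m+3\ell$ cannot be lowered in general. We also determine which finite orientably regular polytopes have a chiral extension, and show that for them too all large multiples of $d$ occur.
\end{abstract}

\maketitle

\section{Introduction}

Abstract polytopes retain the incidence structure of convex polytopes, tessellations and maps, and forget their geometry. The most symmetric among them are the \emph{regular} polytopes \cite{MS}. Next come the \emph{chiral} polytopes of Schulte and Weiss \cite{SW91}, which have every possible rotation and no reflection.

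One way to obtain polytopes of higher rank is to prescribe their facets. An \emph{extension} of an $n$-polytope $\cK$ is an $(n+1)$-polytope $\cP$ all of whose facets are copies of $\cK$. If $\cP$ is regular or chiral, its Schläfli symbol is that of $\cK$ followed by one more number $q$, which counts the facets around an $(n-2)$-face. We call $q$ the \emph{last entry} of $\cP$, and ask which values it can take.

For regular extensions much is known. Danzer \cite{Danzer} obtained $q=4$ for non-degenerate regular polytopes, and Pellicer \cite{Pel09} showed that any even value can be prescribed. Hartley \cite{Hartley} found that odd values are impossible for hemicubes.

Chiral extensions are harder to build; see \cite{Pel10} and \cite[Problems 24--30]{Pel12}. A facet of a chiral polytope is orientably regular, or chiral with regular facets \cite[Proposition 9]{SW91}. In the second case Schulte and Weiss \cite{SW95} constructed a universal extension, with $q=\infty$. Cunningham and Pellicer \cite{CP} constructed a finite extension of every finite $\cK$ of this kind, without prescribing $q$. Montero \cite[Theorem 3.1]{Montero} proved that if $\cK$ is also dually bipartite, then $q$ can be made divisible by any given number $2s$. He also showed how to pass from $q$ to $\lcm(q,2s)$ when $\cK$ has a regular quotient with at least two facets. In the orientably regular case, chiral extensions are known for families such as simplices \cite{CHO} and cubic toroids \cite{MT}, while Cunningham \cite{Cun17} showed that certain flat polytopes have none.

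In this paper we determine the possible last entries, up to finitely many values, for every finite polytope of rank at least $3$. Two adjacent facets of $\cK$ determine integers $d\geq1$ and $m\geq\ell\geq1$. For $\cK$ chiral with regular facets we prove (Theorem~\ref{thm:main}) that
\[
d\mid q\ \text{ and }\ q>m
\]
is necessary for a chiral extension with last entry $q<\infty$, and that
\[
d\mid q\ \text{ and }\ q>\max\{6\ell,\,m+3\ell\}
\]
is sufficient for infinitely many finite ones. Thus the hypothesis in Montero's theorem can be dropped, and $q$ can be prescribed exactly. The direct analogue of Pellicer's theorem is false, since $d$ can be any integer greater than $2$, even for dually bipartite polyhedra. For orientably regular $\cK$ we give a necessary and sufficient condition for a chiral extension to exist, and prove that all large multiples of $d$ then occur (Theorem~\ref{thm:regular}). We do not decide the finitely many multiples of $d$ between the necessary and the sufficient bounds. For polyhedra $\ell=1$, so in Theorem~\ref{thm:main} only $q\leq6$ and $m<q\leq m+3$ remain; we show that $q=m+1$ can occur and that $q=m+3$ can fail.

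The divisibility obstruction is in the spirit of Hartley's. For existence we take small cancellation quotients of the universal extension, and pass to finite quotients by theorems of Wise \cite{Wise} and Agol \cite{Agol}. The diagram arguments adapt those of \cite[Chapter V]{LS} and \cite{MW}. Geometric group theory has also been applied recently to two-orbit polytopes in \cite{PT}.

Section~\ref{sec:basics} collects the background. Section~\ref{sec:chiral} treats chiral $\cK$, and Section~\ref{sec:regular} treats orientably regular $\cK$. Section~\ref{sec:examples} contains the examples.

\section{Basic notions}\label{sec:basics}

\subsection{Rotary polytopes}
We follow \cite{MS,SW91}, with automorphisms acting on the left. A polytope is \emph{rotary} if it is chiral or orientably regular. Let $\cK$ be a rotary $n$-polytope with base flag $\Phi=\{F_0,\dots,F_{n-1}\}$. Its rotation group $G=\aut^+(\cK)$ acts freely on flags. It is generated by the \emph{abstract rotations} $\sigma_1,\dots,\sigma_{n-1}$, where $\sigma_i\Phi=\Phi^{i-1,i}$, and these satisfy
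\begin{equation}\label{eq:rels}
(\sigma_i\cdots\sigma_j)^2=1\qquad(i<j).
\end{equation}
The order of $\sigma_i$ is the $i$th entry of the Schläfli symbol. The stabiliser in $G$ of the chain $\{F_0,\dots,F_{k-2}\}$ is $\langle\sigma_k,\dots,\sigma_{n-1}\rangle$.

\begin{thm}[{\cite[Theorem 1 and Lemma 10]{SW91}}]\label{thm:SW}
Let $n\geq3$, and let $\Lambda=\langle\sigma_1,\dots,\sigma_n\rangle$ satisfy \eqref{eq:rels}, with $\sigma_n\neq1$. Suppose that $\sigma_1,\dots,\sigma_{n-1}$ are the abstract rotations of a rotary $n$-polytope $\cK$ with rotation group $G\leq\Lambda$, and that
\begin{equation}\label{eq:int}
G\cap\langle\sigma_k,\dots,\sigma_n\rangle=\langle\sigma_k,\dots,\sigma_{n-1}\rangle\qquad(2\leq k\leq n).
\end{equation}
Then $\Lambda$ is the rotation group of a rotary extension of $\cK$ whose last entry is the order of $\sigma_n$. This extension is regular if and only if $\Lambda$ has an automorphism that maps $\sigma_1$ to $\sigma_1^{-1}$ and $\sigma_2$ to $\sigma_1^2\sigma_2$, and fixes the other $\sigma_i$.
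\end{thm}

From now on $n\geq3$ and $\cK$ is a finite rotary $n$-polytope with regular facets. We write $F=F_{n-1}$ and $R=F_{n-2}$, and $F'$ for the other facet containing $R$. The stabiliser of $F$ in $G$ is $H=\langle\sigma_1,\dots,\sigma_{n-2}\rangle$. It has index $2$ in $\aut(F)=\langle\lambda_0,\dots,\lambda_{n-2}\rangle$, where the $\lambda_i$ are the abstract reflections of $F$. The map
\[
\varphi=\sigma_{n-1}^{-1}\lambda_{n-2}\colon F\to F'
\]
is the unique isomorphism that fixes every face of $R$.

In a rotary extension of $\cK$ we identify $\cK$ with the base facet and extend $\Phi$ to the base flag. There $\sigma_n$ fixes every face of $R$ and maps $F$ to $F'$, so
\begin{equation}\label{eq:fold}
\sigma_nx=\varphi(x)\qquad\text{for all }x\leq F.
\end{equation}

\subsection{The universal extension}
There is a rotary extension $\cU$ of $\cK$ with rotation group
\[
\Gamma=G*_H\aut(F),\qquad\text{where }\lambda_i=\sigma_{i+1}\cdots\sigma_n;
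\]
see \cite[Theorem 2]{SW95} for chiral $\cK$ and \cite[Section 4D]{MS} for regular $\cK$. Every rotary extension $\cP$ of $\cK$ has rotation group $\Gamma/N$ for some normal subgroup $N$. The covering $\cU\to\cP$ is constant on $N$-orbits and injective on the faces of $\cK$.

Let $T$ be the graph whose vertices are the facets of $\cU$ and whose edges are the $(n-1)$-faces. Its barycentric subdivision is the Bass--Serre tree of $\Gamma$, so $T$ is a tree. Its valency is the number of facets of $\cK$. We write $[u,u']$ for the path in $T$ between two vertices, and call a bi-infinite path a \emph{line}.

For a face $x$ of $\cU$ of rank $0,\dots,n-2$, let $T_x$ consist of the vertices and edges of $T$ that are incident with $x$. By strong flag-connectivity $T_x$ is a subtree. The stabiliser $\Gamma_x$ of $x$ is transitive on its vertices. The subtree $A=T_R$ is a line with edges $\sigma_n^iF$ ($i\in\bZ$), and $\sigma_n$ translates it by one edge.

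\subsection{Small cancellation complexes}
Our terminology is that of \cite{MW}. A \emph{piece} in a combinatorial $2$-complex is a path that lies on boundaries of $2$-cells in two essentially different ways. The complex is $C'(1/6)$ if each piece on a $2$-cell is shorter than one sixth of its perimeter.

In a disc diagram $D$, a \emph{spur} is a vertex of valency one. A \emph{shell} is a $2$-cell whose boundary consists of an \emph{outer path}, which is a subpath of the boundary cycle of $D$, and an \emph{inner path} made of at most three pieces. We use the following form of Greendlinger's lemma.

\begin{thm}[{\cite[Theorem 9.4]{MW}}]\label{thm:green}
A disc diagram of minimal area in a $C'(1/6)$ complex is a single vertex, or a single $2$-cell, or a ladder, or it has at least three spurs or shells.
\end{thm}

About \emph{ladders} we need only the following. A ladder has two \emph{ends}, each a spur or a shell. Any path joining the ends meets every closed $2$-cell, and passes through every vertex that lies on no $2$-cell.

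A subgroup is \emph{separable} if it is an intersection of subgroups of finite index.

\begin{thm}[Wise, Agol]\label{thm:WA}
Let $\Lambda$ act properly and cocompactly on a simply connected $C'(1/6)$ complex $X$. Then $\Lambda$ is word-hyperbolic, and its quasiconvex subgroups are separable. In particular, $\Lambda$ is residually finite.
\end{thm}

Our groups have torsion, so we recall how the published results combine. The complex $X$ satisfies a linear isoperimetric inequality, and hence $\Lambda$ is hyperbolic. After the edges are subdivided, Wise's hypergraphs are walls of $X$ with convex carriers \cite{Wise}, and every automorphism of $X$ permutes them. The number of walls separating two vertices grows linearly with their distance \cite{Wise,AO}. Hence $\Lambda$ acts properly and cocompactly on the dual CAT(0) cube complex \cite[Sections 5 and 7]{HW}. Separability is then \cite[Corollary 1.2]{Agol}, the virtually cyclic case being elementary.

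\section{Extensions of chiral polytopes with regular facets}\label{sec:chiral}

Let $\cD$ be the directed graph whose nodes are the faces of $F$ of ranks $0,\dots,n-2$, with an arrow $x\to\varphi(x)$ whenever $\varphi(x)$ is again a face of $F$. Since $\varphi$ is injective, each component of $\cD$ is a directed cycle or a directed path. An isolated node without a loop counts as a path. We define
\begin{itemize}
\item $d$ as the least common multiple of the lengths of the cycles;
\item $m$ as the largest number of nodes in one of the paths;
\item $\ell$ as the largest number of nodes in one of the paths formed by $(n-2)$-faces.
\end{itemize}
If there is no path of the relevant kind, we take $m$ or $\ell$ to be $1$. These numbers depend only on $\cK$, because $G$ is transitive on the incident pairs $(R,F)$.

\begin{thm}\label{thm:main}
Let $\cK$ be a finite chiral polytope with regular facets, and let $q$ be a positive integer.
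\begin{enumerate}
\item If $\cK$ has a chiral extension, finite or infinite, with last entry $q$, then $d\mid q$ and $q>m$.
\item If $d\mid q$ and $q>\max\{6\ell,m+3\ell\}$, then $\cK$ has infinitely many non-isomorphic finite chiral extensions with last entry $q$.
\end{enumerate}
\end{thm}

Taking $q=2sdk$ with $k>3m$, we obtain the conclusion of \cite[Theorem 3.1]{Montero} without the assumption that $\cK$ is dually bipartite.

If the only common faces of $F$ and $F'$ are the faces of $R$, then the only arrows of $\cD$ are loops, and $d=\ell=m=1$. This gives the following.

\begin{coro}\label{coro:lattice}
Let $\cK$ be a finite chiral polytope with regular facets, in which two adjacent facets share only an $(n-2)$-face and its faces. (This holds if $\cK$ is a lattice.) Then every $q\geq7$ is the last entry of infinitely many finite chiral extensions of $\cK$.
\end{coro}

In the lemmas and the proposition below, $\cK$ may be chiral or orientably regular. The first lemma proves part (1) of the theorem.

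\begin{lem}\label{lem:nec}
If a rotary extension of $\cK$ has last entry $q<\infty$, then $d\mid q$ and $q>m$.
\end{lem}

\begin{proof}
By \eqref{eq:fold}, each cycle of $\cD$ is an orbit of $\langle\sigma_n\rangle$, so its length divides $q$. A path of $\cD$ lies in an orbit of $\langle\sigma_n\rangle$ that also contains the image of its last node, and this image is not a face of $F$. Hence the path has fewer than $q$ nodes.
\end{proof}

\begin{lem}\label{lem:axis}
Let $x$ be a face of $\cU$ of rank $0,\dots,n-2$.
\begin{enumerate}
\item Suppose that $A\cap T_x$ has more than $m$ edges, or that it has more than $\ell$ edges and $x$ has rank $n-2$. Then $A\subseteq T_x$ and $\sigma_n^dx=x$.
\item If $d\mid q$ and $\gamma\in\Gamma$ stabilises $A$, then $\gamma\sigma_n^q\gamma^{-1}=\sigma_n^{\pm q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $T_x$ contains the $k$ consecutive edges $\sigma_n^iF,\dots,\sigma_n^{i-k+1}F$, and put $y=\sigma_n^{-i}x$. Then $y,\sigma_ny,\dots,\sigma_n^{k-1}y$ are faces of $F$, and by \eqref{eq:fold} they form a directed walk in $\cD$. Under the hypothesis of (1) we can choose $k$ too large for this walk to lie in a path, so $y$ lies on a cycle. Therefore $\sigma_n^dy=y$ and $\sigma_n^jy\leq F$ for all $j\in\bZ$. This proves (1).

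For (2), put $t=\sigma_n^q$. By (1), $t$ fixes every face $x$ with $A\subseteq T_x$. Since $\gamma$ permutes these faces, $\gamma t\gamma^{-1}$ fixes them too. They include $F_0,\dots,F_{n-2}$. For one choice of sign, $t^{\mp1}\gamma t\gamma^{-1}$ fixes $A$ pointwise, and so also fixes $F$ and $\cK$. It then fixes the base flag and is trivial.
\end{proof}

We shall factor out $\sigma_n^q$, and in Section~\ref{sec:regular} one further element. To cover both cases, let $\cL$ be a $\Gamma$-invariant set of lines of $T$ with finitely many orbits. For each $L\in\cL$ let $t_L\in\Gamma$ translate $L$ by a number of edges that we denote by $|L|$. We call these data \emph{admissible}, with constant $b\geq1$, if the following hold.
\begin{itemize}
\item[(A1)] $\gamma t_L\gamma^{-1}=t_{\gamma L}^{\pm1}$ for all $\gamma\in\Gamma$ and $L\in\cL$.
\item[(A2)] Distinct lines of $\cL$ share at most $b$ edges, and $|L|>6b$ for all $L\in\cL$.
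\item[(A3)] For each $L\in\cL$ and each face $x$ of rank $0,\dots,n-2$, either $L\subseteq T_x$ and $t_Lx=x$, or $L\cap T_x$ has fewer than $|L|-3b$ edges.
\end{itemize}
The elements $t_L^{\pm1}$ are the \emph{relators}. They generate a normal subgroup $M$ of $\Gamma$. The \emph{area} of $w\in M$ is the least number of relators with product $w$.

\begin{prop}\label{prop:quotient}
Suppose that $\cK$ has at least three facets and that $\cL$ is admissible, with $A\in\cL$ and $t_A=\sigma_n^q$. Then $\Gamma/M$ is infinite and residually finite. Moreover, $\Gamma$ has a normal subgroup $N_0\geq M$ of finite index such that, for every normal subgroup $N$ with $M\leq N\leq N_0$, the group $\Gamma/N$ is the rotation group of a rotary extension of $\cK$ with last entry $q$.
\end{prop}

We prove this in three steps, assuming throughout that $\cL$ is admissible. The first is a version of small cancellation over amalgamated products \cite[Section V.11]{LS}. We include a proof because counting edges of $T$ gives better constants than counting syllables.

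\begin{lem}\label{lem:free}
No non-trivial element of $M$ fixes a point of $T$.
\end{lem}

\begin{proof}
Subdivide every edge of $T$. This doubles $b$ and each $|L|$, preserves (A1) and (A2), and ensures that $\Gamma$ inverts no edge. Suppose that some $w\in M\setminus\{1\}$ fixes a vertex, and choose such an element $w=t_1\cdots t_k$ of least area $k$.

Let $S$ be an oriented disc with $k$ holes. Let $\theta\colon\pi_1(S)\to M$ send standard loops around the holes to the relators $t_1,\dots,t_k$, and hence the outer boundary to $w$. We define a $\theta$-equivariant map $f\colon\widetilde S\to T$ on the universal cover. A boundary component over a hole has an infinite cyclic stabiliser, whose generator is sent to some $t_L^{\pm1}$; map this component homeomorphically onto $L$. Map each boundary component over the outer boundary to a vertex, which is possible since $w$ fixes one. As $T$ is contractible, this extends equivariantly to $\widetilde S$. We take $f$ transverse to the midpoints of the edges.

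The preimage of the midpoints projects to disjoint arcs and closed curves in $S$. No arc meets the outer boundary, and a hole with relator $t_L^{\pm1}$ carries $|L|$ ends of arcs. Discard the closed curves and shrink each hole to a point. We obtain a plane graph in which every vertex has valency greater than $6b$. Let $\Delta$ be an innermost component of it, so that the bounded faces of $\Delta$ contain no holes and lift to $\widetilde S$.

No bounded face of $\Delta$ has just one side, because $f$ is constant on each lifted arc and injective on each boundary component over a hole. Put two edges of $\Delta$ in the same \emph{bundle} if they are linked by a sequence of bounded two-sided faces. We claim that a bundle has at most $b$ edges.

Suppose that a bundle has more. A lift of it joins two boundary components $\beta,\beta'$ of $\widetilde S$ whose images share more than $b$ edges. By (A2), $f(\beta)=f(\beta')=L$ for some $L\in\cL$. The bundle is a rectangle in an oriented surface, so the boundary orientations of $\beta$ and $\beta'$ induce opposite directions on $L$. There are two cases.
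\begin{itemize}
\item The bundle joins different holes. The relators at $\beta$ and $\beta'$ are mutually inverse, so $\theta$ kills the simple closed curve that surrounds the two holes and the bundle. Then $w$ is a product of $k-2$ relators, a contradiction.
\item The bundle joins a hole to itself. An arc of the bundle and a part of the boundary of that hole form a simple loop enclosing only other holes. This loop gives an element $\gamma\in\pi_1(S)$ with $\gamma\beta=\beta'$ such that $\theta(\gamma)$ has area less than $k$. But $\theta(\gamma)$ reverses $L$, so it is non-trivial and fixes a vertex. This contradicts the choice of $w$.
\end{itemize}

Now replace each bundle by one edge. The result is a connected plane graph, with $v$ vertices and $e$ edges say, in which every vertex has valency greater than $6$ and every bounded face has at least three sides. The first property gives $e>3v$. The second, with Euler's formula, gives $2e\geq3(e-v+1)$, that is, $e\leq3v-3$. This is impossible.
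\end{proof}

Thus $T\to T/M$ is a covering and $\pi_1(T/M)\cong M$. For one line $L$ in each $M$-orbit of $\cL$, attach a $2$-cell to $T/M$ along the cycle $L/\langle t_L\rangle$. The resulting complex $X$ is simply connected. A piece in $X$ lifts to a path on two distinct lines of $\cL$, and so has at most $b$ edges. Hence $X$ is $C'(1/6)$, and the outer path of a shell corresponding to $L$ has at least $|L|-3b>|L|/2$ edges.

\begin{lem}\label{lem:dehn}
\begin{enumerate}
\item Let $w\in M\setminus\{1\}$ and let $u$ be a vertex of $T$. Then some $L\in\cL$ shares at least $|L|-3b$ edges with $[u,wu]$, and is such that $t_Lw$ or $t_L^{-1}w$ has smaller area than $w$.
\item $M\cap\stab_\Gamma(L)=\langle t_L\rangle$ for every $L\in\cL$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $[u,wu]$ is a loop in $X$ that does not backtrack, except perhaps at its base point. Take a diagram of minimal area for it; this area equals that of $w$. If the diagram is a single $2$-cell, then (1) is clear. Otherwise it has at least two spurs or shells, by Theorem~\ref{thm:green}. At most one of them has the base point as its tip or in the interior of its outer path. Any other is a shell whose outer path lifts to a part of $[u,wu]$ on some $L\in\cL$. Replacing the outer path by the inner path removes one $2$-cell, and changes the end of the lifted path from $wu$ to $t_L^{\pm1}wu$. This proves (1).

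Let $w\in M$ stabilise $L$. By Lemma~\ref{lem:free} it acts on $L$ as a translation. After multiplying by a power of $t_L$, we may assume that it moves a vertex $u\in L$ by at most $|L|/2$. If $w\neq1$, the line given by (1) shares more than $b$ edges with $L$, and so equals $L$. Then $[u,wu]$ has at least $|L|-3b>|L|/2$ edges, a contradiction.
\end{proof}

By part (2) and (A1), the action of $\Gamma/M$ on $T/M$ extends to $X$. It is proper and cocompact, because $G$ is finite, $\cL$ has finitely many orbits, and each edge of $T$ lies on finitely many lines of $\cL$ by (A2). So Theorem~\ref{thm:WA} applies to $\Gamma/M$.

\begin{lem}\label{lem:faces}
Let $x\in\{F_0,\dots,F_{n-2}\}$. Then $G\cap M\Gamma_x=G\cap\Gamma_x$, and $M\Gamma_x/M$ is quasiconvex in $\Gamma/M$.
\end{lem}

\begin{proof}
We first show, by induction on the area, that if $w\in M$ and both $u$ and $wu$ are vertices of $T_x$, then $w\in\Gamma_x$. If $w\neq1$, take $L$ as in Lemma~\ref{lem:dehn}(1). Since $[u,wu]\subseteq T_x$, condition (A3) gives $t_L\in\Gamma_x$. Hence $t_L^{\pm1}wu\in T_x$, and the induction applies.

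Now let $g=w\gamma\in G$ with $w\in M$ and $\gamma\in\Gamma_x$. The vertices $u=\gamma\cK$ and $wu=\cK$ lie in $T_x$. Therefore $w\in\Gamma_x$, and so $g\in\Gamma_x$. This proves the first assertion.

Let $X_x$ be the image of $T_x$ in $X$. Its vertices form one orbit of $M\Gamma_x/M$, so it suffices to prove that $X_x$ is quasiconvex in the $1$-skeleton of $X$. Let $\eta$ be a geodesic between distinct vertices of $X_x$. Consider the paths $p$ without backtracking in $T_x$ whose image $\bar p$ has the same ends as $\eta$. Choose $p$, and a diagram $D$ bounded by $\eta$ and $\bar p$, so that the area of $D$ is least.

There is no spur in the interior of $\eta$ or of $\bar p$. No shell has its outer path in $\eta$, because the inner path is shorter. Suppose that a shell has its outer path in $\bar p$. By (A3), the corresponding line $L$ lies in $T_x$ and $t_L$ preserves $T_x$. Replace the outer path by the inner path, translate the rest of $p$ by $t_L^{\pm1}$, and cancel any backtracking. This gives a path in $T_x$ with a diagram of smaller area, contrary to our choice.

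Consequently each spur or shell of $D$ has one of the two ends of $\eta$ as its tip or in the interior of its outer path. There are thus at most two of them. By Theorem~\ref{thm:green}, $D$ is a single $2$-cell, or a ladder whose ends are joined by $\bar p$. In both cases $\eta$ stays within distance $\max_L|L|$ of $\bar p\subseteq X_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
Any $b+1$ consecutive edges of $T$ lie on at most one line of $\cL$, and $T$ has valency at least $3$. So we can build, edge by edge, a ray that shares at most $b+1$ edges with each line of $\cL$. Since $b+1<|L|-3b$, Lemma~\ref{lem:dehn}(1) shows that its vertices lie in distinct $M$-orbits. Hence $\Gamma/M$ is infinite. It is residually finite by Theorem~\ref{thm:WA}.

By Lemma~\ref{lem:dehn}(2), $\sigma_n$ has order $q$ modulo $M$. By Lemma~\ref{lem:faces} and Theorem~\ref{thm:WA}, each $M\Gamma_{F_j}/M$ is separable. Since $G$ is finite, there is therefore a normal subgroup $N_0\geq M$ of finite index, modulo which $\sigma_n$ has order $q$, such that
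\[
G\cap N_0\Gamma_{F_j}=G\cap\Gamma_{F_j}\qquad(0\leq j\leq n-2).
\]
The same properties hold for every normal subgroup $N$ between $M$ and $N_0$.

An element of $G\cap N$ fixes $F_0,\dots,F_{n-2}$ and is trivial, so $G$ embeds in $\Gamma/N$. Let $2\leq k\leq n$ and $g\in G\cap N\langle\sigma_k,\dots,\sigma_n\rangle$. The group $\langle\sigma_k,\dots,\sigma_n\rangle$ fixes $F_0,\dots,F_{k-2}$, and hence so does $g$. Thus $g\in\langle\sigma_k,\dots,\sigma_{n-1}\rangle$. This is \eqref{eq:int} for $\Gamma/N$, and Theorem~\ref{thm:SW} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:nec}. For (2), let $\cL=\Gamma A$, $t_{\gamma A}=\gamma\sigma_n^q\gamma^{-1}$ and $b=\ell$. By Lemma~\ref{lem:axis}(2), $t_{\gamma A}$ is well defined up to inversion, and (A1) holds. Since $\gamma A=T_{\gamma R}$ and $q>6\ell$, Lemma~\ref{lem:axis}(1) gives (A2). Since $d\mid q$ and $m<q-3\ell$, it also gives (A3).

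A polytope with just two facets, both regular, is regular, so $\cK$ has at least three facets. Proposition~\ref{prop:quotient} now gives arbitrarily large finite rotary extensions with last entry $q$. They are chiral because their facets are.
\end{proof}

\section{Extensions of orientably regular polytopes}\label{sec:regular}

In this section $\cK$ is finite and orientably regular, with automorphism group $W=\langle\rho_0,\dots,\rho_{n-1}\rangle$. Here $\varphi$ is the restriction of $\rho_{n-1}$, which permutes the common faces of $F$ and $F'$. Hence
\begin{equation}\label{eq:regular}
\ell=m=1\quad\text{and}\quad d\leq2,
\end{equation}
and $d=1$ exactly when $\rho_{n-1}$ fixes each of these faces.

Let $E$ be the group of elements of $W$ that fix every facet of $\cK$. Let $\Omega$ be the set of faces of ranks $0,\dots,n-2$ that lie in every facet. Let $Z$ be the group of elements of $W$ that centralise $E\cap G$ and fix every face in $\Omega$.

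\begin{thm}\label{thm:regular}
For a finite orientably regular polytope $\cK$ of rank at least $3$, the following are equivalent.
\begin{enumerate}
\item $\cK$ has a chiral extension.
\item $E\leq G$, or $Z$ does not centralise $E$.
\item Every sufficiently large multiple of $d$ is the last entry of infinitely many finite chiral extensions of $\cK$.
\end{enumerate}
\end{thm}

If $\cK$ is a lattice, then $E$ is trivial and $d=1$, so every large integer occurs. In general, Theorems~\ref{thm:main} and~\ref{thm:regular} and Lemma~\ref{lem:nec} give a statement that covers all possible finite facets.

\begin{coro}\label{coro:all}
Let $\cK$ be a finite polytope of rank at least $3$ that has a chiral extension. Then the last entries of its finite chiral extensions are multiples of $d$, and all but finitely many positive multiples of $d$ occur.
\end{coro}

To prove the theorem we describe $\cU$ more explicitly. It is regular, and its group is
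\[
\tG=W*_{W_F}\bigl(W_F\times\langle\rho_n\rangle\bigr)=V\rtimes W,
\]
where $W_F$ is the stabiliser of $F$ \cite[Section 4D]{MS}. The group $V$ is a free product of groups of order $2$, one for each facet $a$ of $\cK$. We also write $a$ for the corresponding generator, which fixes every face of that facet; $W$ permutes the generators as it permutes the facets. Let $\pi\colon\tG\to W$ be the projection. The tree $T$ is the Cayley graph of $V$. Its edges are thus labelled by the facets of $\cK$, and $\gamma\in\tG$ permutes the labels by $\pi(\gamma)$. We record three consequences.
\begin{itemize}
\item $V$ centralises $E$ and fixes every face in $\Omega$. So $E$ is normal in $\tG$ and acts trivially on $T$, and $\tG$ acts on $E$ and on $\Omega$ through $\pi$.
\item Each face $x$ of $\cU$ of rank $0,\dots,n-2$ has the form $\nu y$, with $\nu\in V$ and $y$ a face of $\cK$. The labels on $T_x$ are facets containing $y$. If all labels occur on $T_x$, then $x=y\in\Omega$ and $T_x=T$.
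\item By Theorem~\ref{thm:SW}, a rotary extension with group $\Gamma/N$ is regular if and only if $N$ is normal in $\tG$.
\end{itemize}

\begin{lem}\label{lem:generic}
Suppose that $\cK$ has at least three facets, and let $c\in W$. Then there are an element $g\in\Gamma$ with $\pi(g)=c$, a line $B$ on which $g$ acts as a non-trivial translation, and an integer $b$ with the following properties.
\begin{enumerate}
\item $\stab_{\tG}(B)=E\langle g\rangle$.
\item Any $b$ consecutive edges of $B$ carry all the labels.
\item Distinct lines of $\tG B$ share fewer than $b$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
Fix distinct labels $a_1,a_2,a_3$. Choose a reduced word $\nu_0$ that contains every label, does not begin with $c^{-1}(a_3)$, does not end with $a_1$, and whose length has the parity that makes $\nu_0c\in\Gamma$. For $k>|\nu_0|$ put
\[
\nu=\nu_0\,(a_1a_2)^k(a_1a_3)^{2k}(a_2a_3)^{3k},\qquad g=\nu c.
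\]
The word $\cdots c^{-1}(\nu)\,\nu\,c(\nu)\,c^2(\nu)\cdots$ is reduced. It labels a line $B$ that $g$ translates by $|\nu|$ edges.

Call a maximal segment of $B$ on which two labels alternate a \emph{run}. Up to powers of $g$ there are exactly three runs of length at least $2k$. Their lengths are at most $3k$, exactly $4k$, and more than $6k$, and they follow each other in this cyclic order. An element of $\stab_{\tG}(B)$ maps runs to runs of the same length. It therefore preserves the direction of $B$ and translates it by a multiple of $|\nu|$. An element that fixes $B$ pointwise fixes all labels and a vertex, so it lies in $E$. This proves (1).

Take $b=|W|\,|\nu|$. Then (2) holds because $b\geq2|\nu|$. The labels along any line of $\tG B$ have period $b$, so $b$ consecutive edges determine the line. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Clearly (3) implies (1). Assume (1), and let $\Gamma/N$ be the group of a chiral extension $\cP$. The normal subgroups $N$ and $E\cap G$ of $\Gamma$ meet trivially, and so they commute. Also $N$ fixes every face in $\Omega$, since it permutes $\Omega$ and $\cU\to\cP$ is injective on the faces of $\cK$. Hence $\pi(N)\leq Z$. If (2) fails, then any $\rho\in E\setminus G$ centralises $N$. Then $N$ is normal in $\tG=\Gamma\langle\rho\rangle$ and $\cP$ is regular, a contradiction. So (1) implies (2).

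Assume (2). If $\cK$ had only two facets, we would have $W=W_F\times\langle\rho_{n-1}\rangle$, $E=W_F$ and $Z=\langle\rho_{n-1}\rangle$, and (2) would fail. So $\cK$ has at least three facets. If $E\leq G$, let $c=1$. Otherwise choose $c\in Z$ that does not centralise $E$. Take $g$, $B$ and $b$ from Lemma~\ref{lem:generic}. Let $q>6b$ be a multiple of $d$, and choose $h>6b$ with $h\equiv1\pmod{|W|}$. Put
\[
\cL=\Gamma A\cup\Gamma B,\qquad t_A=\sigma_n^q,\qquad t_B=g^h,
\]
and define the other $t_L$ by conjugation.

We check that these data are admissible with constant $b$. Since $c\in Z$, the group $\stab_\Gamma(B)=(E\cap G)\langle g\rangle$ centralises $g$. With Lemma~\ref{lem:axis}(2), this gives (A1). A line of $\Gamma A$ carries only two labels, so it shares fewer than $b$ edges with any line of $\tG B$. Together with Lemmas~\ref{lem:axis}(1) and~\ref{lem:generic}(3), this gives (A2). For $A$, condition (A3) follows from Lemma~\ref{lem:axis}(1) and \eqref{eq:regular}. If $B\cap T_x$ has at least $b$ edges, then $x\in\Omega$, so $B\subseteq T_x$ and $gx=x$. Thus (A3) holds for $B$ as well.

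Next we find $\rho\in\tG\setminus\Gamma$ with $\rho t_B\rho^{-1}\notin M$. If $E\leq G$, take $\rho=\rho_0$. In this case $\stab_{\tG}(B)\leq\Gamma$, so $\rho B\notin\Gamma B$. Hence the line $\rho B$, which $\rho t_B\rho^{-1}$ translates, shares fewer than $b$ edges with each line of $\cL$. By Lemma~\ref{lem:dehn}(1), $\rho t_B\rho^{-1}\notin M$. If $E\not\leq G$, take $\rho\in E$ that does not commute with $c$; then $\rho\notin G$, because $c\in Z$. As $\pi(t_B)=c^h=c$, we have
\[
\rho t_B\rho^{-1}t_B^{-1}=\rho c\rho^{-1}c^{-1}\in E\setminus\{1\}.
\]
This element fixes $T$ pointwise, so it is not in $M$ by Lemma~\ref{lem:free}. Again $\rho t_B\rho^{-1}\notin M$.

By Proposition~\ref{prop:quotient}, there are normal subgroups $N$ of $\Gamma$ of arbitrarily large finite index with $M\leq N\leq N_0$ and $\rho t_B\rho^{-1}\notin N$. Each gives a finite rotary extension with last entry $q$. Since $t_B\in N$, the subgroup $N$ is not normal in $\tG$, and the extension is chiral.
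\end{proof}

\section{Chiral extensions of maps}\label{sec:examples}

Let $n=3$ and put $\alpha=\sigma_1\sigma_2$. The vertices, edges and facets of $\cK$ are the left cosets of $\langle\sigma_2\rangle$, $\langle\alpha\rangle$ and $\langle\sigma_1\rangle$. Conversely, any group generated by non-trivial elements $\sigma_1,\sigma_2$ with $\alpha^2=1$ and $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1$ defines a rotary polyhedron in this way \cite{SW91}. Note that $\varphi=\sigma_2^{-1}\lambda_1=\alpha\lambda_0$.

\begin{lem}\label{lem:rank3}
Every finite rotary polyhedron has $\ell=1$.
\end{lem}

\begin{proof}
The common edges of $F$ and $F'$ form the orbit of $R$ under the stabiliser of $F'$ in the cyclic group $H$. This orbit is invariant under $\lambda_0$, which fixes $R$ and inverts $H$. It is also invariant under $\alpha$, which interchanges $F$ and $F'$. So $\varphi$ permutes the common edges, and the other edges of $F$ are isolated in $\cD$.
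\end{proof}

Our first example shows that the divisibility condition is a real restriction. The polyhedra in it are tight in the sense of \cite{Cun18}, where the types of tight chiral polyhedra are classified.

\begin{exam}\label{exam:d}
\emph{For every $e\geq3$ there is a finite dually bipartite chiral polyhedron with $d=e$ and $\ell=m=1$.}

Let $s=2e$, and define maps of $\bZ_{s^2}$ by
\[
\sigma_1(i)=i+1,\qquad\sigma_2(i)=-i+s\,i(i-1).
\]
Direct calculation gives
\[
\alpha^2=1,\qquad\sigma_2^2(i)=(1+2s)i,\qquad\alpha\sigma_1\alpha(i)=(1-2s)(i-1).
\]
So $\sigma_2$ is a permutation of order $s$. It fixes $0$, and hence $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1$. We obtain a rotary polyhedron $\cK$ of type $\{s^2,s\}$.

The subgroup $G_0=\langle\sigma_1,\sigma_2^2\rangle$ consists of the $es^2$ maps $i\mapsto(1+2sk)i+j$. It contains $\alpha\sigma_1\alpha$, so it is normalised by $\sigma_2$ and has index $2$ in $G$. Colouring the facet $gF$ by $gG_0$ shows that $\cK$ is dually bipartite. Moreover $|G|=s^3$, so the stabiliser of $0$ is $\langle\sigma_2\rangle$. The vertices of $\cK$ are therefore the elements of $\bZ_{s^2}$, and all of them lie in $F$.

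On the vertices, $\lambda_1(i)=-i$, and so $\varphi^{-k}(i)=i-ks\,i(i-1)$. Since $i(i-1)$ is always even, and equals $2$ for $i=2$, this permutation has order $e$. An edge of the polygon $F$ is determined by its vertices, so the length of every cycle of edges in $\cD$ divides $e$. With Lemma~\ref{lem:rank3} we get $d=e$ and $\ell=m=1$. Finally, $\cK$ is chiral by \eqref{eq:regular}.

For $e\geq7$, Theorem~\ref{thm:main} shows that the last entries of the finite chiral extensions of $\cK$ are exactly the positive multiples of $e$. In particular, no single finite last entry is available for all chiral polyhedra, and the divisibility in \cite[Theorem 3.1]{Montero} cannot be replaced by equality.
\end{exam}

The second example shows that $m$ is unbounded and that the inequality $q>m+3\ell$ cannot be weakened. It uses the duals of Biggs's embeddings of complete graphs \cite{Biggs}; see also \cite{AS}.

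\begin{exam}\label{exam:m}
\emph{For every prime $r\equiv1\pmod4$ there is a finite chiral polyhedron with $d=\ell=1$ and $m=r-3$ that has no chiral extension with last entry $r=m+3\ell$.}

Let $\omega$ generate $\bF_r^\times$, and let $G=\mathrm{AGL}(1,r)$, with
\[
\sigma_1(y)=\omega y,\qquad\sigma_2(y)=\omega^{-1}(1-y),\qquad\alpha(y)=1-y.
\]
Since $-\omega^{-1}$ also generates $\bF_r^\times$, the groups $\langle\sigma_1\rangle$ and $\langle\sigma_2\rangle$ are the stabilisers of $0$ and of $v=1/(1+\omega)$. We obtain a rotary polyhedron $\cK$ of type $\{r-1,r-1\}$. Its vertices and its facets are both indexed by $\bF_r$, and the vertex $x$ lies in the facet $y$ if and only if $x\neq y$. Any two facets share exactly one edge.

On the vertex set $\bF_r^\times$ of $F$ we have $\lambda_0(x)=\omega v^2/x$, and so $\varphi(x)=1-\omega v^2/x$. This Möbius transformation fixes $v$ and $\omega v$, and has multiplier $\omega$ at $v$. It therefore permutes the other $r-1$ points of the projective line in one cycle, which contains $0\mapsto\infty\mapsto1$. Removing $0$ and $\infty$ leaves a path of $\cD$ with $r-3$ nodes, starting at $1$. Hence $d=\ell=1$ and $m=r-3$, and $\cK$ is chiral by \eqref{eq:regular}.

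Suppose that $\cP$ is a chiral extension with last entry $r$. In $\aut(\cP)$ we have $\sigma_3=\alpha\lambda_0$, where the involution $\lambda_0=\sigma_1\sigma_2\sigma_3$ inverts $H$. By \eqref{eq:fold}, $\sigma_3^{r-3}$ maps the vertex $1$ of $\cK$ to the vertex $0$. Thus
\begin{equation}\label{eq:three}
(\alpha\lambda_0)^3(0)=1=\alpha(0).
\end{equation}
The vertex $z=\lambda_0(0)$ of $\cP$ is fixed by $H$. So for $y\in\bF_r$ we may define $z_y=gz$, where $g$ is any element of $G$ with $g(0)=y$. Equation \eqref{eq:three} says that $\lambda_0z_1=z_1$. Since $\lambda_0$ inverts $H$, it follows that $\lambda_0z_y=z_{1/y}$ and $\sigma_3z_y=z_{1-1/y}$ for $y\neq0$.

In particular $\sigma_3^3$ fixes $z_{-1}$. As $3\nmid r$, so does $\sigma_3$, and $z_{-1}=z_2$. Because $G$ is $2$-transitive, all the $z_y$ equal $z$. Then $z$ is fixed by $G$, and $z=\lambda_0z$ is the vertex $0$ of $\cK$. This is a contradiction.

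For $r\geq13$, Theorem~\ref{thm:main} gives every last entry greater than $r$, and we have just excluded $r$ itself. For $r=5$ the polyhedron is the toroidal map $\{4,4\}_{(2,1)}$. It has a chiral extension with last entry $3=m+1$ by \cite[Theorem 7.6]{SW94}, so the necessary bound $q>m$ is also attained.
\end{exam}

We end with the chiral maps on the torus. In \cite[Section 5]{Montero} they are extended with last entries $4s$ or $6s$, depending on the type, and with some maps excluded.

\begin{thm}\label{thm:torus}
Every chiral map $\{4,4\}_{(b,c)}$, $\{3,6\}_{(b,c)}$ or $\{6,3\}_{(b,c)}$ has, for each $q\geq7$, infinitely many finite chiral extensions with last entry $q$.
\end{thm}

\begin{proof}
Scale the plane tessellation so that its shortest translation has length $1$. The union of two adjacent tiles then has squared diameter $5$, $3$ or $13/3$, respectively. The shortest non-zero translation in the lattice defining the map has squared length $b^2+c^2\geq5$ for the first type, and $b^2+bc+c^2\geq7$ for the other two. So the union embeds in the torus, and Corollary~\ref{coro:lattice} applies, unless the map is $\{4,4\}_{(2,1)}$ up to isomorphism. For that map $d=\ell=1$ and $m=2$ by Example~\ref{exam:m}, and Theorem~\ref{thm:main} applies.
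\end{proof}

\end{document}
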